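# Fick's law and the weak-dephasing limit of spin diffusion in the disordered Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider infinite-temperature spin transport in the boundary-driven Heisenberg chain with random fields of strength $h$ and dephasing of strength $\gamma$. We prove that the linear-response current obeys Fick's law for every $\gamma>0$, with a diffusion constant $D(\gamma)$ that does not depend on the bath coupling. At strong disorder we determine the whole curve: $D$ equals $2\gamma/(\gamma^2+h^2/6)$ up to a factor between $1-\varepsilon$ and $(1+\varepsilon)\max(1,\gamma^{-\varepsilon})$, where $\varepsilon\to0$ as $h\to\infty$. Hence $D$ vanishes almost linearly with $\gamma$, and dephasing enhances transport in the interacting chain. For the clean isotropic chain we prove that $D$ instead diverges at least as a power of $1/\gamma$.

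## 1 Introduction

A random potential can stop a quantum particle altogether [1], and Basko, Aleiner and Altshuler argued that this survives interactions [2]. For spin chains with ordinary bounded disorder, proofs of such localization across the full spectrum still need an assumption on level statistics [3,4].

More is known about transport. Simulations of the random-field Heisenberg chain indicate diffusion at weak disorder and subdiffusion at stronger disorder, the latter usually attributed to rare insulating regions [5,6]. De Roeck, Giacomin, Huveneers and Prośniak proved that such regions exist at strong disorder and make heat conduction anomalous [7]. The superdiffusive exponent of the clean chain has also been proved recently; see Takasan [8] and the independent works cited there.

Žnidarič, Mendoza-Arenas, Clark and Goold [9] asked what remains of these regimes under dephasing. From simulations and a scaling argument they concluded that transport is then always diffusive. As $\gamma\to0$, they found that $D(\gamma)$ diverges for $h=0$, saturates for $0<h\lesssim1.1$, and vanishes for larger $h$.

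To our knowledge none of this has been proved for the interacting chain, not even the existence of $D$. Without interactions the clean chain is solvable [10], and Žnidarič and Horvat [11] obtained the approximation
$$D_*(\gamma)=\frac{2\gamma}{\gamma^2+h^2/6}\tag{1}$$
for the disordered one. Perturbative rate equations for the interacting chain appear in [12]. A transport coefficient proportional to the noise has been proved for one localized particle [13] and for disordered harmonic chains [14]. For translation-invariant interacting chains there is an upper bound on the diffusivity [15], and a lower bound that vanishes for pure dephasing [16].

Here we prove Fick's law for all parameters (Theorem 1). We bound $D(\gamma)$ by the noiseless spreading at any disorder (Theorem 2) and show that it diverges in the clean chain (Theorem 3). Our main result, Theorem 4, is that Eq. (1) describes the strongly disordered interacting chain for all $\gamma>0$, up to a small power of $\gamma$. Besides textbook tools, Theorem 3 uses one result of [8] and Theorem 4 uses one result of [7]. Both concern the noiseless chain and are stated where they are needed.

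## 2 System

Let $X_x,Y_x,Z_x$ be the Pauli matrices at site $x$, and let
$$H=\sum_{x=1}^{L-1}(X_xX_{x+1}+Y_xY_{x+1}+\Delta Z_xZ_{x+1})+\sum_{x=1}^Lh_xZ_x ,$$
with $h_x$ independent and uniform in $[-h,h]$. In [9] the two end fields are halved, which changes nothing below. The state evolves by
$$\dot\rho=\mathrm i[\rho,H]+\sum_V\left(2V\rho V^\dagger-\{V^\dagger V,\rho\}\right).$$
The jump operators are $\sqrt{\Gamma(1\pm\mu)}\,\sigma_1^\pm$ and $\sqrt{\Gamma(1\mp\mu)}\,\sigma_L^\pm$ at the ends, and $\sqrt{\gamma/2}\,Z_x$ at every site. If $j$ is the stationary spin current, the conductance is $G_L=\lim_{\mu\to0}j/(2\mu)$.

We give Hermitian operators the scalar product $\langle O,O'\rangle=2^{-L}\mathrm{tr}(OO')$, for which Pauli strings are orthonormal. We write $\|O\|_{\mathcal B}^2=\langle O,\mathcal BO\rangle$. Let $\mathcal N$ multiply a string by its number of factors $X$ and $Y$, so that its kernel consists of the diagonal operators. A string is real or imaginary according to whether it has an even or odd number of factors $Y$.

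The map $\mathcal A=\mathrm i[H,\cdot]$ is antisymmetric, exchanges real and imaginary operators, and annihilates $M=\sum_xZ_x$. It preserves the parity of $\mathcal N$. Except for the transverse vector components in Section 5, we only use strings with even $\mathcal N$. Then $\mathcal N\ge2$ on off-diagonal operators, and in particular on imaginary ones.

We split $\mathcal A=\mathcal A_h+\mathcal A'$ into field and bond terms. Each bond term has norm at most $\kappa=2(2+|\Delta|)$. Put $\delta_x=h_{x+1}-h_x$ and
$$j_x=2(X_xY_{x+1}-Y_xX_{x+1}),\qquad e_x=2(X_xX_{x+1}+Y_xY_{x+1}).$$
Then $\|j_x\|^2=\|e_x\|^2=8$, and on the infinite chain
$$\mathcal AZ_x=j_{x-1}-j_x,\qquad \mathcal A_he_x=-2\delta_xj_x,\qquad \mathcal A\sum_xj_x=\sum_x2\left[\delta_x+\Delta(Z_{x+2}-Z_{x-1})\right]e_x .\tag{2}$$
Identities between infinite sums are meant coefficient by coefficient.

Finally, $\Pi_{x,n}$ is the projection on strings supported in the window $W_n(x)=[x-n+1,x+n]$. We often use the Cauchy–Schwarz inequality in the form
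$$\Big\|\sum_xu_x\Big\|^2\le m\sum_x\|u_x\|^2\quad\text{if no string occurs in more than $m$ of the }u_x.\tag{3}$$

## 3 Method

We first write $G_L$ as a minimum and then remove the baths from the minimization. In this section $K$ denotes constants that depend only on $\gamma,\Gamma,\Delta,h$.

At $\mu=0$ the dissipator is $-\mathcal S$, where $\mathcal S$ is diagonal in the string basis. It equals $2\gamma\mathcal N$, plus $4\Gamma$ for each end site carrying $Z$, plus $2\Gamma$ for each end site carrying $X$ or $Y$. The following is an analogue of the Dirichlet principle for non-reversible Markov chains [17].

**Lemma 1.** *$G_L$ is the minimum over real $f$ of*
$$F(f)=\|f-Z_L\|_{\mathcal S}^2+\|\mathcal Af\|_{\mathcal S^{-1}}^2 .$$

*Proof.* If $(\mathcal S+\mathcal A)O=0$, pairing with $O$ gives $\mathcal SO=0$ and hence $\mathcal AO=0$. So $O$ is diagonal, trivial on site 1 and invariant under exchanges of neighbours, which makes it a multiple of the identity. For small $\mu$ the stationary state is therefore unique and equals $2^{-L}(1+\mu\rho_1+O(\mu^2))$, where $(\mathcal S+\mathcal A)\rho_1=\mathcal S(Z_1-Z_L)$.

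The operator $\phi=(M-\rho_1)/2$ satisfies $\mathcal A\phi=\mathcal S(Z_L-\phi)$. The current into the right bath is $4\Gamma(\mu+\mathrm{tr}\,\rho Z_L)$. Since $\langle\phi,\mathcal A\phi\rangle=0$, this gives
$$G_L=\langle Z_L,\mathcal S(Z_L-\phi)\rangle=\|Z_L-\phi\|^2_{\mathcal S}.$$

Let $f$ and $g$ be the real and imaginary components of $\phi$. Then $\mathcal Af=-\mathcal Sg$ and $\mathcal Ag=\mathcal S(Z_L-f)$. The first relation gives $F(f)=G_L$. Together they give $\mathcal S(f-Z_L)=\mathcal A\mathcal S^{-1}\mathcal Af$, which is the stationarity condition for the convex function $F$. ∎

Dephasing does not damp diagonal operators, so it is not evident that $F$ controls them. The next lemma shows that it does. Its first step borrows the idea of hypocoercivity [18].

**Lemma 2.** *Let $f$ be real, and let $f_a$ be its part made of strings with leftmost site $a$. Then $\sum_a\|f_a\|^2/a^2\le KF(f)$.*

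*Proof.* Split $f=f_{\rm d}+f_{\rm o}$ into diagonal and off-diagonal parts. Since $\|f_{\rm o}\|^2\le F/(4\gamma)$, only $f_{\rm d}$ needs attention.

*Step 1.* On diagonal operators, let $\pi_x$ exchange sites $x$ and $x+1$, and put $\mathcal D=\sum_x(1-\pi_x)$. Let $\mathcal T_x=\mathrm i[e_x/2,\cdot]$ be the hopping term. It annihilates diagonal operators that are symmetric under $\pi_x$, and it maps $Z_{x+1}-Z_x$ to $2j_x$. For diagonal $v$ and $|x-y|\ge2$ it follows that
$$\|\mathcal Av\|^2=\sum_x\|\mathcal T_xv\|^2=8\langle v,\mathcal Dv\rangle,\qquad \|\mathcal T_y\mathcal T_xv\|^2=64\langle v,(1-\pi_x)(1-\pi_y)v\rangle .$$

Now consider the off-diagonal part of $\mathcal A^2v=\sum_x\mathcal A\mathcal T_xv$. The terms of $H$ that touch $x$ or $x+1$ produce strings whose factors $X,Y$ lie in $[x-1,x+2]$. By (3) their total has squared norm at most $K\langle v,\mathcal Dv\rangle$.

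The other terms give the orthogonal sum $2\sum_{y\ge x+2}\mathcal T_y\mathcal T_xv$, whose squared norm is
$$128\sum_{|x-y|\ge2}\langle(1-\pi_x)v,(1-\pi_y)v\rangle\le128\left(\|\mathcal Dv\|^2+6\langle v,\mathcal Dv\rangle\right).$$
Hence $\|(\mathcal A^2v)_{\rm o}\|^2\le K\langle v,\mathcal D(1+\mathcal D)v\rangle$.

Take $v=(1+\mathcal D)^{-1}f_{\rm d}$ and $Q=\langle f_{\rm d},\mathcal Dv\rangle=\langle v,\mathcal D(1+\mathcal D)v\rangle$. Because $\mathcal S\le4\gamma+8\Gamma$ on the strings of $\mathcal Av$,
$$8Q=\langle\mathcal Af_{\rm d},\mathcal Av\rangle=\langle\mathcal Af,\mathcal Av\rangle+\langle f_{\rm o},\mathcal A^2v\rangle\le K\sqrt{FQ}.$$
Thus $Q\le KF$.

*Step 2.* Write $f_{\rm d}=\sum_Sc(S)\prod_{x\in S}Z_x$. If $\min S\ge2$, let $S^-$ be $S$ with its leftmost point moved one site to the left. Define $\mathcal D_0$ by
$$\langle f_{\rm d},\mathcal D_0f_{\rm d}\rangle=\sum_S\left(c(S)-c(S^-)\right)^2 .$$
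This sum contains some of the terms of $\langle f_{\rm d},\mathcal Df_{\rm d}\rangle$, and each set occurs in it at most twice. So $\mathcal D_0\le\mathcal D$ and $\mathcal D_0\le4$. Operator monotonicity of $t/(1+t)$ gives
$$\tfrac15\mathcal D_0\le\mathcal D_0(1+\mathcal D_0)^{-1}\le\mathcal D(1+\mathcal D)^{-1}.$$

Let $d_a^2$ and $s_a^2$ be the sums of $c(S)^2$ and of $(c(S)-c(S^-))^2$ over sets with $\min S=a$, with the convention $s_1=d_1$. Then $\sum_as_a^2\le F/(4\Gamma)+5Q$. The map $S\mapsto S^-$ is injective, so $d_a\le d_{a-1}+s_a$. Hardy's inequality gives $\sum_ad_a^2/a^2\le4\sum_as_a^2\le KF$. ∎

We now define a resistance that does not refer to the baths. On the infinite chain, the formal sum $\Theta_x=\sum_{y>x}Z_y$ satisfies $\mathcal A\Theta_x=j_x$ and $\mathcal N\Theta_x=0$. A *step in $[a,b]$* is an expression $f=\Theta_{b-1}+w$, with $w$ real and supported in $[a+1,b-1]$. Set
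$$\mathcal E(f)=2\gamma\|f\|_{\mathcal N}^2+\frac1{2\gamma}\|\mathcal Af\|_{\mathcal N^{-1}}^2,\qquad \frac1{R(a,b)}=\min_{f\text{ a step in }[a,b]}\mathcal E(f).\tag{4}$$

Let $f_1$ and $f_2$ be steps in $[a,b]$ and $[b,c]$. Then $tf_1+(1-t)f_2$ is a step in $[a,c]$. Its cost is $t^2\mathcal E(f_1)+(1-t)^2\mathcal E(f_2)$, because no string with $\mathcal N\ge2$ fits in both intervals. Minimizing over $t$ gives
$$R(a,c)\ge R(a,b)+R(b,c).\tag{5}$$

**Lemma 3.** *For large $L$ and every realization of the fields,*
$$G_L\le \frac1{R(2,L-1)}\le\Big(1+\frac K{\log L}\Big)G_L .$$

*Proof.* Restricted to $[1,L]$, a step in $[2,L-1]$ has the form $Z_{L-1}+Z_L+w$ with $w$ supported in $[3,L-2]$. On such operators $F=\mathcal E$, which gives the first inequality.

For the second, let $f$ be the traceless minimizer of $F$. Define $\chi(a)=\log(a/2)/\log(L/8)$ for $2\le a\le L/4$, with $\chi=0$ below this range and $\chi=1$ above it. Let $\chi_{\rm l}$ multiply a string with leftmost site $a$ by $\chi(a)$, and let $\chi_{\rm r}$ be its mirror image. Then
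$$\tilde f=M+\chi_{\rm r}(\chi_{\rm l}f-M)$$
is a restricted step, and $\|\tilde f-Z_L\|_{\mathcal S}\le\|f-Z_L\|_{\mathcal S}$. Since $[\mathcal A,\chi_{\rm r}]$ annihilates $(1-\chi_{\rm l})M$,
$$\mathcal A\tilde f=\chi_{\rm r}\chi_{\rm l}\mathcal Af+\chi_{\rm r}[\mathcal A,\chi_{\rm l}]f+[\mathcal A,\chi_{\rm r}]\chi_{\rm l}(f-M).$$
The first term has $\mathcal S^{-1}$-norm at most that of $\mathcal Af$.

Only the two bonds touching the leftmost site of a string can move that site, and they move it by one. Also $|\chi(a\pm1)-\chi(a)|\le K/(a\log L)$. Lemma 2 therefore gives
$$\|[\mathcal A,\chi_{\rm l}]f\|^2\le\frac K{\log^2L}\sum_a\frac{\|f_a\|^2}{a^2}\le\frac{KG_L}{\log^2L}.$$

The last term obeys the same bound by the mirror image of Lemma 2. This applies to $M-f$, because $F(f)=\|(M-f)-Z_1\|^2_{\mathcal S}+\|\mathcal A(M-f)\|^2_{\mathcal S^{-1}}$. As $\mathcal S\ge4\gamma$ on imaginary operators, $F(\tilde f)^{1/2}\le(1+K/\log L)\,G_L^{1/2}$. ∎

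## 4 Scaling

By (5) we may define $D=D(\gamma)$ through
$$\frac1D=\sup_\ell\frac{\mathbb ER(0,\ell)}\ell=\lim_{\ell\to\infty}\frac{\mathbb ER(0,\ell)}\ell.\tag{6}$$

We estimate it with *families* $u=(u_x)$ of traceless operators, where $u_x$ is obtained from $u_0$ by translating both spins and fields. Their norm per site at momentum $k$ is
$$|u|_k^2=\sum_xe^{\mathrm ikx}\,\mathbb E\langle u_0,u_x\rangle=\mathbb E\sum_P\Big|\sum_xe^{\mathrm ikx}\langle P,u_x\rangle\Big|^2,\tag{7}$$
where $P$ runs over strings with leftmost site 0.

**Lemma 4.** *(a) Let $w_x$ be a real family supported in $W_n(x)$, and let $r_x=j_x+\mathcal Aw_x$. Then*
$$D\le4\gamma n|w|_0^2+\frac{|r|_0^2}{4\gamma}.$$
*(b) Let $g_x$ and $y_x$ be local families, with $y_x$ off-diagonal and $\mathcal A\sum_xg_x=\sum_xy_x$. If $c=\langle j_0,\sum_xg_x\rangle$ is not random, then*
$$\frac{c^2}D\le2\gamma|\mathcal N^{1/2}g|_0^2+\frac{|y|_0^2}{4\gamma}.$$

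*Proof.* (a) Let $f$ be the average of $\Theta_x+w_x$ over those $x$ with $W_n(x)\subset[1,\ell-1]$. By (6) and Jensen's inequality, $D\le\ell\,\mathbb E\mathcal E(f)$. Use $\mathcal N\le2n$ on $f$ and $\mathcal N\ge2$ on $\mathcal Af$, and let $\ell\to\infty$.

(b) Every step $f=\Theta_{\ell-1}+w$ in $[0,\ell]$ satisfies
$$c=\Big\langle\mathcal Af,\sum_xg_x\Big\rangle+\Big\langle w,\sum_xy_x\Big\rangle .$$
Only strings inside $[0,\ell]$ contribute. By Cauchy–Schwarz and (7), $c^2\,\mathbb ER(0,\ell)$ is at most $\ell+1$ times the stated bound. ∎

**Theorem 1.** *For all $\gamma,\Gamma>0$, all $\Delta$ and all $h\ge0$, we have $LG_L\to D(\gamma)$ almost surely. The limit does not depend on $\Gamma$ and satisfies*
$$\frac{2\gamma}{\gamma^2+h^2/6+\Delta^2/2}\le D(\gamma)\le\frac2\gamma.\tag{8}$$
*Moreover, $\gamma D(\gamma)$ is nondecreasing and $D(\gamma)/\gamma$ is nonincreasing.*

*Proof.* The upper bound is Lemma 4(a) with $w=0$. For the lower bound take $g_x=j_x$. Then $c=8$ and $|\mathcal N^{1/2}g|_0^2=16$, and (2) gives $|y|_0^2=32(2h^2/3+2\Delta^2)$.

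The supremum in (6) is thus finite. Kingman's ergodic theorem [19], applied to (5), gives $R(2,L-1)/L\to1/D$ almost surely. Lemma 3 transfers the limit to $G_L$.

The two monotonicity properties hold for $\gamma\mathcal E(f)$ and $\mathcal E(f)/\gamma$ at fixed $f$. They pass to the minimum and to the limit. ∎

Next we relate $D$ to the infinite chain without noise. There the integrated current $J_x(t)=\int_0^tj_x(s)\,ds$ determines the mean square displacement through the continuity equation:
$$\xi(t)^2=\sum_xx^2\,\mathbb E\langle Z_x(t),Z_0\rangle=|J(t)|_0^2 .$$
From here on, constants do not depend on $\gamma$.

**Theorem 2.** *Fix any $h$ and $\Delta$. If $\xi(t)\le K(1+t)^\alpha$ with $\alpha\ge0$, then $D(\gamma)\le K'\gamma^{(1-4\alpha)/3}$ for $\gamma\le1$.*

*Proof.* For $T\ge1$ let $w_x^0=T^{-1}\int_0^TJ_x(t)\,dt$, so that $j_x+\mathcal Aw^0_x=J_x(T)/T$. The Lieb–Robinson bound [20] gives $\|(1-\Pi_{x,m})j_x(t)\|\le Ke^{v|t|-m}$ for some $v$. Take $n=\lceil(v+1)T\rceil$, let $w_x$ be the real component of $\Pi_{x,n}w_x^0$, and let $r_x=j_x+\mathcal Aw_x$.

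Then $r_x$ is the imaginary component of
$$\Pi_{x,n}J_x(T)/T+[\mathcal A,\Pi_{x,n}]w^0_x .$$
The commutator involves only two bonds, and it annihilates operators supported in $W_{n-1}(x)$. Applying (3) to each shell $\Pi_{x,m}-\Pi_{x,m-1}$ shows that all truncation errors are $O(T^{3/2}e^{-T})$ in every norm $|\cdot|_k$. Unitarity gives $|j(t)|_k^2=8$. Therefore
$$|w|_0\le KT^\alpha,\qquad|r|_0\le KT^{\alpha-1},\qquad|w|_k\le KT,\qquad|r|_k\le K.\tag{9}$$

Lemma 4(a) gives $D\le KT^{2\alpha}(\gamma T+\gamma^{-1}T^{-2})$. Choose $T=\gamma^{-2/3}$. ∎

So $D(\gamma)\to0$ whenever the noiseless chain is subdiffusive with $\alpha<1/4$, whether or not it is localized. In the notation $\alpha=1/(\nu+1)$ of [9], this is the range $\nu>3$.

## 5 Clean system

Let $h=0$ and $\Delta=1$. Takasan [8, Eqs. (4) and (6)] proved that for every $\epsilon>0$ one has $\xi(t)^2\le K_\epsilon t^{4/3+\epsilon}$ at large $t$.

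**Theorem 3.** *For $h=0$, $\Delta=1$, every $\epsilon>0$ and all sufficiently small $\gamma$,*
$$\gamma^{-1/5+\epsilon}\le D(\gamma)\le\gamma^{-5/9-\epsilon}.$$

*Proof.* Fix $\alpha\in(2/3,3/4)$, so that (9) holds. The upper bound is Theorem 2 with $\alpha$ close to $2/3$.

For the lower bound we truncate Prosen's quadratic charge [21] and correct it so that it evolves more slowly. A related correction is used for the noiseless chain in [8].

Let $\boldsymbol\sigma_x=(X_x,Y_x,Z_x)$. Cyclic permutation of $X,Y,Z$ preserves $H$. It extends $j_x,w_x,r_x$ to vectors with
$$\mathbf j_x=2\boldsymbol\sigma_x\times\boldsymbol\sigma_{x+1},\qquad \mathbf j_x+\mathcal A\mathbf w_x=\mathbf r_x,$$
and all components obey (9).

Take $T$ large and $\Lambda=T^{2-\alpha}$, so that $\Lambda\gg n$. Fix a smooth function $\theta$ that equals 1 on $[0,1]$ and 0 on $[2,\infty)$. Put $\varphi(m)=\theta((m+1)/\Lambda)-\theta(m/\Lambda)$ and
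$$\mathbf s_x=\sum_{m\ge1}\varphi(m)(\boldsymbol\sigma_{x-m}+\boldsymbol\sigma_{x+1+m}),\qquad g_x=\sum_{m\ge1}\theta(m/\Lambda)(\boldsymbol\sigma_x\times\boldsymbol\sigma_{x+m})^z-(\mathbf w_x\times\mathbf s_x)^z .$$

Apply $\mathcal A$ to the first part of $\sum_xg_x$ and sum by parts. The contact terms are
$$\boldsymbol\sigma_x\times\mathbf j_x-\mathbf j_x\times\boldsymbol\sigma_{x+1}=4(\boldsymbol\sigma_x-\boldsymbol\sigma_{x+1}),$$
and they telescope. What remains is $-\sum_x(\mathbf j_x\times\mathbf s_x)^z$. Hence $\mathcal A\sum_xg_x=\sum_xy_x$ with
$$y_x=-(\mathbf r_x\times\mathbf s_x)^z-(\mathbf w_x\times\mathcal A\mathbf s_x)^z .$$
Every string of $y_x$ has an $X$ or a $Y$ in its distant factor, so $y_x$ is off-diagonal. Lemma 4(b) applies with $c=4$.

The family $y$ and the second part of $g$ each consist of finitely many families of the form $\sum_m\psi(m)u_xP_{x+m}$. Here $u$ is a component of $\mathbf w$ or $\mathbf r$, and $P_{x+m}$ is a one- or two-site string lying on a fixed side of the support of $u_x$. Terms with different positions of $P$ are orthogonal, so the squared norm per site is
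$$\Big\|\sum_m\psi(m)u_{-m}\Big\|^2=\int_{-\pi}^\pi|\hat\psi(k)|^2\,|u|_k^2\,\frac{dk}{2\pi}.$$

By (7), $|u|_k$ is the norm of a vector-valued trigonometric polynomial of degree at most $n+1$. Bernstein's inequality gives $|u|_k\le|u|_0+(n+1)|k|\sup_{k'}|u|_{k'}$. With (9) this yields
$$|w|_k\le KT^\alpha(1+\Lambda|k|),\qquad |r|_k\le KT^{\alpha-1}(1+\Lambda|k|).$$

For terms coming from $\mathbf s_x$, the weight $\psi$ is a shift or reflection of $\varphi$, and $\int|\hat\psi|^2(1+\Lambda|k|)^2dk\le K/\Lambda$. For terms coming from $\mathcal A\mathbf s_x$, it is a first difference of $\varphi$, and the integral is at most $K/\Lambda^3$. Using $\mathcal N\le2n+1$ and $\alpha<3/4$, we obtain
$$|\mathcal N^{1/2}g|_0^2\le K\Big(\Lambda+\frac{T^{1+2\alpha}}\Lambda\Big)\le KT^{2-\alpha},\qquad |y|_0^2\le K\Big(\frac{T^{2\alpha-2}}\Lambda+\frac{T^{2\alpha}}{\Lambda^3}\Big)\le KT^{3\alpha-4}.$$

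Choose $T$ so that $\gamma=T^{2\alpha-3}$. Lemma 4(b) gives $1/D\le K\gamma^{(1-\alpha)/(3-2\alpha)}$, and the exponent tends to $1/5$ as $\alpha\downarrow2/3$. ∎

The behaviour $D\sim\gamma^{-1/3}$ predicted in [9] lies between these bounds.

## 6 Disordered system

At large $h$, the lower bound (8) is already close to $D_*$ for all $\gamma$. We now prove matching upper bounds by constructing steps of small cost. In this section constants depend only on $\Delta$.

### 6.1 Case (i): strong dephasing

If we ignore $\mathcal A'e_x$, then by (2) the step $\Theta_x+te_x$ costs
$$32\gamma t^2+\frac2\gamma(1-2\delta_xt)^2 .$$
The minimum, attained at some $t_x$, is $1/a_x$ with $a_x=\gamma/2+\delta_x^2/(8\gamma)$. Note that $\mathbb Ea_x=1/D_*$.

With sums over $1\le x\le\ell-2$, put
$$A=\sum_xa_x,\qquad w=\frac1A\sum_xa_xt_xe_x,\qquad f=\frac1A\sum_xa_x\Theta_x+w .$$
Without the term $\mathcal A'w$ the cost of $f$ is $1/A$, and in particular $4\gamma\|w\|^2\le1/A$. By (3), $\|\mathcal A'w\|\le6\kappa\|w\|$. The triangle inequality gives $\mathcal E(f)\le(1+3\kappa/2\gamma)^2/A$. Letting $\ell\to\infty$ in (6), we find for every $h$ and $\gamma$
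$$D(\gamma)\le\Big(1+\frac{3\kappa}{2\gamma}\Big)^2D_*(\gamma).\tag{10}$$

### 6.2 Case (ii): weak dephasing

The bound (10) is useless as $\gamma\to0$, because any error in $\mathcal Af$ is weighted by $1/\gamma$. We need steps that are conserved almost exactly. By (6) it is enough to find them on rare intervals, in line with the bottleneck picture of [5,22]. We use the following result.

**Theorem** (De Roeck, Giacomin, Huveneers and Prośniak [7, Theorem 1]). *Let*
$$H'=\sum_{x=1}^m\theta_xZ_x+\sum_I(\lambda/2)^{|I|}V_I ,$$
*where the $\theta_x$ are independent and uniform in $[0,1]$, and each $V_I$ is Hermitian, supported in the interval $I$, with $\|V_I\|_{\rm op}\le1$. There are $\lambda_0,c,c'>0$ such that the following holds for $\lambda<\lambda_0$ with probability at least $\exp(-\lambda^{c'}m)$.*

*There is a unitary $U$ such that $U^\dagger H'U$ is diagonal. For every $O$ supported in an interval $I$, both $UOU^\dagger$ and $U^\dagger OU$ have the form $\sum_{n\ge0}O_n$, where $O_n$ is supported within distance $n$ of $I$ and $\|O_n\|_{\rm op}\le\lambda^{cn}\|O\|_{\rm op}$.*

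Let $H_I$ and $M_I$ be the Hamiltonian and magnetization of the isolated interval $I=[1,\ell-1]$. The theorem applies to $H'=H_I/(2h)+M_I/2$, with $\lambda^2=\kappa/h$. Call its event $\Omega$. There is $c_1\in(0,1)$ such that, for large $h$, both $\lambda^c$ and $\lambda^{c'}$ are at most $q^2$, where $q=h^{-c_1}$. We also put $\eta=q^{1/2}$.

*Conserved steps.* The spectrum of $H'$ is almost surely simple. Indeed, its discriminant is a polynomial in the $\theta_x$ that does not vanish at $\theta_x=2^xt$ for large $t$. The rank-one spectral projections $P_E$ of $H'$ are therefore real and commute with $H_I$ and $M_I$.

As in [23], we use the time-averaged spins
$$\bar Z_y=\sum_EP_EZ_yP_E=U\,(U^\dagger Z_yU)_{\rm d}\,U^\dagger .$$
They are real and traceless, they commute with $H_I$ and $M_I$, and they sum to $M_I$. Taking the diagonal part increases neither supports nor operator norms. Applying the theorem twice gives, on $\Omega$, an expansion $\bar Z_y=\sum_kB_{y,k}$. Here $B_{y,k}$ is supported within distance $k$ of $y$ and has norm at most $(k+1)q^{2k}$.

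With $y$ running over $I$, define
$$w_x=\sum_{y>x}(\bar Z_y-Z_y)=-\sum_{y\le x}(\bar Z_y-Z_y).$$
Use the first expression for strings that leave $W_n(x)$ on the left, and the second for those that leave it on the right. For large $h$ and all $n\ge0$ this gives
$$\|(1-\Pi_{x,n})w_x\|\le2\sum_{k>n}(k-n)(k+1)q^{2k}\le q^{n+1}.\tag{11}$$
In particular $\|w_x\|\le q$. Conservation of the $\bar Z_y$ means that
$$j_x+\mathrm i[H_I,w_x]=0.\tag{12}$$
So $\mathcal A(\Theta_x+w_x)$ comes only from the two bonds that join $I$ to the rest of the chain. By (11),
$$\|\mathcal A(\Theta_x+w_x)\|\le2\kappa q^b\qquad\text{for }b+1\le x\le\ell-b-2.\tag{13}$$

From now on $x$ ranges over this set. We choose
$$n_0=\lceil3/c_1\rceil,\qquad b=n_0+\Big\lceil\frac{2\log_+(1/\gamma)}{\log(1/q)}\Big\rceil,\qquad\ell=\lceil b/\eta\rceil ,$$
where $\log_+=\max(\log,0)$. Then $q^b\le h^{-3}\gamma^2$ and $\ell q^b\le2\eta$.

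*The leading term of $w_x$.* Call $x$ *nonresonant* if $|\sum_ys_yh_y|\ge\eta h$ for every nonzero $s\in\{0,\pm1\}^{W_{n_0}(x)}$. This fails with probability at most $9^{n_0}\eta$. On off-diagonal operators supported in $W_{n_0}(x)$, the eigenvalues of $\mathcal A_h$ are $2\mathrm i\sum_ys_yh_y$ with $s\ne0$. For nonresonant $x$ they all have modulus at least $2\eta h$.

For such $x$, write
$$(w_x)_{\rm o}=\frac{e_x}{2\delta_x}+\sum_{n\ge n_0}u_{x,n},$$
where $u_{x,n_0}=\Pi_{x,n_0}(w_x)_{\rm o}-e_x/(2\delta_x)$, and $u_{x,n}=(\Pi_{x,n}-\Pi_{x,n-1})(w_x)_{\rm o}$ for $n>n_0$.

Projecting (12) on the window and using (2) gives $\mathcal A_hu_{x,n_0}=-\Pi_{x,n_0}\mathcal A'w_x$. Only the $2n_0+1$ bonds that meet the window contribute to the right side, so its norm is at most $Kq$. Together with (11), this gives
$$\|u_{x,n_0}\|\le K\eta/h,\qquad\|u_{x,n}\|\le q^n\quad(n>n_0).\tag{14}$$

*The resistance on $\Omega$.* Now let $a_x=\delta_x^2/h^2$ for nonresonant $x$ and $a_x=0$ otherwise, so that $0\le a_x\le4$. Let $A=\sum_xa_x$. If $A>0$, take the step
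$$f=\frac1A\sum_xa_x(\Theta_x+w_x).$$

The leading terms are orthogonal and give $\|\sum_xa_xe_x/(2\delta_x)\|_{\mathcal N}^2=4A/h^2$. For the others we use (3), (14) and $\mathcal N\le2n$:
$$\sum_{n\ge n_0}\Big\|\sum_xa_xu_{x,n}\Big\|_{\mathcal N}\le\sqrt{4A}\sum_{n\ge n_0}2n\max_x\|u_{x,n}\|\le\frac{K\eta\sqrt A}h .$$
The first term of $\mathcal E(f)$ is therefore at most $(1+K\eta)\,8\gamma/(h^2A)$.

By (13) the second term is at most $\kappa^2q^{2b}/\gamma$. Since $A\le4\ell$, our choice of $b$ and $\ell$ bounds this by $K\eta\gamma/(h^2A)$. Hence, on $\Omega$,
$$R(0,\ell)\ge(1-K\eta)\frac{h^2A}{8\gamma},\tag{15}$$
which also holds trivially when $A=0$.

*Averaging.* We have $\mathbb E\delta_x^2=2h^2/3$, so $\mathbb EA\ge(2/3-K\eta)\ell$. The event $\Omega$ may be rare, and we must check that conditioning on it does not lower $A$ appreciably.

Changing one field changes $A$ by at most $8n_0$. The bounded-differences inequality [24] gives $\mathbb Ee^{\eta(\mathbb EA-A)}\le e^{8n_0^2\eta^2\ell}$. Since $\mathbb P(\Omega)\ge e^{-\eta^2\ell}$, Jensen's inequality yields
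$$\eta\left(\mathbb EA-\mathbb E[A\mid\Omega]\right)\le\log\frac{\mathbb Ee^{\eta(\mathbb EA-A)}}{\mathbb P(\Omega)}\le K\eta^2\ell .$$

Combining this with (6) and (15),
$$\frac1D\ge e^{-\eta^2\ell}\,(1-K\eta)\,\frac{h^2}{12\gamma}.$$
Finally $\eta^2\ell\le2\eta b\le K\eta\,(1+\log_+(1/\gamma))$. For every $\gamma>0$ we conclude that
$$D(\gamma)\le(1+K\eta)\max(1,\gamma^{-K\eta})\,\frac{12\gamma}{h^2}.\tag{16}$$

The two cases together give the main result.

**Theorem 4.** *For every $\Delta$ there are $h_0,a>0$ such that, for $h\ge h_0$, $\varepsilon=h^{-a}$ and all $\gamma>0$,*
$$(1-\varepsilon)\,\frac{2\gamma}{\gamma^2+h^2/6}\;\le\;D(\gamma)\;\le\;(1+\varepsilon)\max(1,\gamma^{-\varepsilon})\,\frac{2\gamma}{\gamma^2+h^2/6}.$$
*In particular $\lim_{\gamma\to0}\lim_{L\to\infty}LG_L=0$. The maximum of $D$ is $(1+O(\varepsilon))\sqrt6/h$, and every maximizer satisfies $\gamma=(1+O(\sqrt\varepsilon))\,h/\sqrt6$.*

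*Proof.* By (8), $D\ge D_*/(1+3\Delta^2/h^2)$. For $\gamma\ge\sqrt h$ the upper bound follows from (10). For $\gamma\le\sqrt h$ it follows from (16), because then $12\gamma/h^2\le(1+6/h)D_*$. Any $a<c_1/2$ absorbs the constants once $h_0$ is large.

The monotonicity statements in Theorem 1 make $D$ continuous. It tends to zero as $\gamma\to0$ and as $\gamma\to\infty$, so it has a maximum. For $\gamma\le1$ we have $D\le24/h^2$, and for $\gamma\ge1$ we have $|D/D_*-1|\le\varepsilon$. The remaining claims follow because $D_*$ has a single, nondegenerate maximum $\sqrt6/h$ at $\gamma=h/\sqrt6$. ∎

The bounds also show that $D/D_*\to1$ as $h\to\infty$, uniformly for $\gamma\ge\exp(-h^{a/2})$. So Eq. (1), which contains no trace of the interaction, remains asymptotically exact down to extremely weak noise.

## 7 Conclusions

The conductance of the dephased Heisenberg chain is given by a minimum principle in which resistances are superadditive. This proves Fick's law for every disorder and anisotropy, and it reduces estimates of $D(\gamma)$ to the choice of trial operators.

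With it we have proved two of the three weak-noise behaviours reported in [9]: $D$ diverges in the clean isotropic chain and vanishes at strong disorder. In the second case we also obtained the exponent to within $h^{-a}$, and the asymptotic shape, height and position of the dephasing-induced maximum.

We have not proved that $D(\gamma)$ has a finite nonzero limit at weak disorder. Our threshold $h_0$ is not explicit and may lie well above the numerical value $1.1$. Below $h_0$, Theorem 2 gives $D\to0$ only under the hypothesis $\alpha<1/4$. The exact clean exponent also remains open, as does the question whether the factor $\gamma^{-\varepsilon}$ in Theorem 4 can be removed.
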